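\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\di}{\mathrm{d}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Li}{{\mathcal L}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\spc}{{\mathbf A}}
\newcommand{\spcb}{{\mathbf B}}
\newcommand{\spcc}{{\mathbf C}}
\newcommand{\bbbc}{{\mathbb C}}
\newcommand{\bbbr}{{\mathbb R}}
\newcommand{\bbbz}{{\mathbb Z}}
\newcommand{\ra}{\partial}
\newcommand{\ten}{\otimes}
\newcommand{\ve}{\varepsilon}
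\newcommand{\ov}{\overline}

\title[The Atiyah--Patodi--Singer theorem over $C^*$-algebras]{A $K$-theoretic proof of the Atiyah--Patodi--Singer index theorem over $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Wahl's Atiyah--Patodi--Singer index theorem for Dirac operators twisted by $C^*$-vector bundles, in even and odd dimensions. We show that the difference of the two sides of the index formula depends only on the $K$-theory class of the twisting bundle. It then vanishes by the K\"unneth formula and the classical theorem of Atiyah, Patodi and Singer. Heat operators with noncommutative coefficients are used only on the closed boundary.
\end{abstract}
\maketitle

\section*{Introduction}

Let $M$ be an $n$-dimensional manifold with a cylindric end of cross-section $N$, and let $D$ be a Dirac operator on $M$ twisted by a bundle of projective modules over a unital $C^*$-algebra $\A$. A bounded perturbation $A$ that makes the boundary operator $D_N$ invertible turns $D$ into a Fredholm operator $D(A)$ with an index in $K_n(\A)$. Wahl \cite[Theorems 9.4 and 11.1]{wa} proved that
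$$\ch(\ind D(A))=(2\pi i)^{-n/2}\int_M \hat A(M)\ch(\E/S)-\eta(D_N,A)$$
in the de Rham homology of a smooth subalgebra of $\A$. The last term is a noncommutative $\eta$-form of the kind introduced by Lott \cite{lo1}. We give a new proof of this formula; see Theorem \ref{even} for even $n$ and Theorem \ref{odd} for odd $n$.

The formula was preceded by the family index theorems of Melrose--Piazza \cite{mp1}\cite{mp2} and the higher index theorem of Leichtnam--Piazza \cite{lp}, all proved with the $b$-calculus. For coverings with invertible boundary operator there is a later proof by Gorokhovsky--Moriyoshi--Piazza \cite{gmp}, which combines the $b$-calculus with relative cyclic cohomology; see also \cite{cwxy} for delocalized cocycles. The only proof known to us in full generality is Wahl's. It follows the approach of Bunke \cite{bu}, and its main part \cite[\S\S 6--9, Appendix]{wa} is analysis with Banach algebra coefficients on the noncompact manifold $M$. One constructs resolvents and heat semigroups by patching, modifies the operator so that its kernel is projective, proves regularity of the kernel projection, and finds the large time limit of a regularized trace.

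None of this is needed here. We consider the difference $\Delta$ of the two sides of the formula and argue in three steps.
\begin{enumerate}
\item $\Delta$ is invariant under deformations of the connections and of $A$. This is the variation formula for the $\eta$-form, which concerns only the closed manifold $N$.
\item $\Delta$ does not depend on $A$ at all. The reason is that a $2\times 2$ block matrix has two Schur complements. It follows that $\Delta$ depends only on the $K$-theory class of the twisting bundle.
\item After multiplication by the Bott class of a two-torus, this class is a rational combination of products $v\ten q$, where $v$ is a loop of ordinary vector bundles and $q$ is a projection that is constant on $M$. On such a product $\Delta$ vanishes by the classical theorem.
\end{enumerate}

The K\"unneth formula is a familiar tool in the index theory of closed manifolds over $C^*$-algebras, see Mishchenko--Fomenko \cite{mf}, Schick \cite{schi} and also \cite{wahom}. There both sides of the formula are functions of a $K$-theory class from the outset. With a boundary neither side is, and steps (1) and (2) are what makes the method available. Deformation arguments of a related kind occur in Dai--Zhang's proof of the classical theorem by embeddings \cite{dz2}. For families, the dependence on $A$ is usually treated by spectral sections and higher spectral flow \cite{mp1}\cite{dz1}\cite{liu}; step (2) replaces that theory. The analysis on $N$ uses known ideas, and we include the proofs: Lott's spectral argument \cite[\S 6]{lo2} for large times, and Getzler's filtration \cite{ge} together with the Grassmann variable of Bismut--Freed \cite{bf} for small times. The odd case is reduced to the even case by suspension, as in \cite{mp2} and \cite{wa}.

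We take as known the classical Atiyah--Patodi--Singer theorem (recalled in \S\ref{scalar}), the heat kernel theory of ordinary Dirac operators on closed manifolds \cite{bgv}, and standard $K$-theory and Fredholm theory of Hilbert modules. No analytic result of \cite{wa} is used. Our hypothesis on $A$ is slightly weaker than the one there. On the other hand we do not recover the large time estimates on $M$ of \cite[Theorem 9.2]{wa}, which are of independent interest. In the odd case the constant in front of the $\eta$-form has to be $(2\pi i)^{-1/2}$ rather than the $\pi^{-1/2}$ printed in the arXiv version of \cite{wa}; an example at the end of \S\ref{oddsec} shows this.

\subsection*{Conventions}
Commutators are graded and projections are selfadjoint. The symbols $L^2$ and $H^1$ denote Hilbert $\A$-modules of sections. Clifford multiplication and characteristic forms are normalized as in \cite{bgv}; thus $c(v)^2=-|v|^2$ and $\hat A=\det^{1/2}\bigl(\frac{R/2}{\sinh (R/2)}\bigr)$. Before a form is integrated, the differentials of the variables of integration are moved to the left.

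\tableofcontents

\section{Differential algebras and Chern character}
\label{coeff}

\begin{ddd}
A {\rm coefficient system} $(\A,\Omega)$ consists of a unital $C^*$-algebra $\A$ and a unital graded Banach algebra $\Omega=\Omega_0\oplus\dots\oplus\Omega_\mu$ with a bounded differential $\di$ of degree one. We require $\B:=\Omega_0$ to be a continuously embedded, dense, unital $*$-subalgebra of $\A$ that is closed under holomorphic functional calculus. A {\rm morphism} is a unital $*$-homomorphism of the $C^*$-algebras together with a bounded homomorphism of differential graded algebras that agrees with it in degree zero.
\end{ddd}

The algebras $M_k(\B)\subset M_k(\A)$ are then also closed under holomorphic functional calculus \cite{schw}, and $K_0(\B)=K_0(\A)$. Put
$$\Omega_{ab}=\Omega/\ov{[\Omega,\Omega]}\ ,\qquad \ov\Omega=\Omega_{ab}/\ov{\di\,\Omega_{ab}}\ .$$
We write $\equiv$ for equality in $\ov\Omega$. For a projection $q\in M_k(\B)$ the form $\ch(q)=\tr q\,e^{-q(\di q)^2}\in\Omega_{ab}$ is even and closed. It induces Karoubi's Chern character $\ch:K_0(\A)\to\ov\Omega$ \cite{kar}.

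\subsection{Projective systems}
\label{prosys}
In \cite{wa} one is given Banach $*$-algebras $\A=\A_0\supset\A_1\supset\dots$, closed under holomorphic functional calculus in $\A$, whose projective limit $\A_\infty$ is dense in each of them. One is also given compatible closed differential ideals $\mathcal I_i$ in the completed universal differential algebras $\hat\Omega_*\A_i$. We may take these ideals to be zero in degree zero, since the index formula for one ideal implies it for every larger one. Dividing $\hat\Omega_*\A_i$ by $\mathcal I_i$ and by the forms of degree $>\mu$ gives a coefficient system.

The forms modulo commutators, and their Hausdorff homology $H_*^{\mathcal I_\infty}(\A_\infty)$, are the projective limits of their levels $(i,\mu)$. Suppose that the index formula holds in $\ov\Omega$ at every level. Then its right hand side is closed, since the left hand side is, and both sides define the same homology class. So it suffices to prove the formula in $\ov\Omega$ for an arbitrary coefficient system.

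\subsection{Families over tori}
Let $X$ be the circle $S^1=\bbbr/\bbbz$ or the torus $T^2$. Put $\A_X=C(X,\A)$. Let $\Omega_X$ be the algebra of $\Omega$-valued forms on $X$ whose component of degree $j$ along $X$ is of class $C^{2-j}$, with the total differential. Then $(\A_X,\Omega_X)$ is a coefficient system. Integration over $X$ induces maps $(\Omega_X)_{ab}\to\Omega_{ab}$ and, by Stokes' theorem, $\ov{\Omega_X}\to\ov\Omega$. For $\A=\Omega=\bbbc$ we denote this system by $\bbbc_X$.

\section{Dirac operators over $C^*$-algebras}
\label{dirac}

\subsection{Bundles and connections}
Let $M$ be an oriented Riemannian manifold of even dimension $n$. We assume that it is the union of a compact manifold with boundary $M_c$ and an end $(-1,\infty)\times N$ with the product metric and orientation. The first coordinate on the end is $x_1$, and $N$ is identified with $\{x_1=0\}$. Let $E$ be a graded hermitian Clifford module on $M$, and fix a Clifford connection $\nabla^E$; both are to be of product type on the end.

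A {\it bundle} over $(\A,\Omega)$ is a projection $P\in C^\infty(M,M_p(\B))$ that is independent of $x_1$ on the end. We put $\E=E\ten P\A^p$. A {\it total connection} is a sum
$$\nabla=\nabla^\E+\di_\E\ ,\qquad \nabla^\E=P\nabla^EP+\omega\ ,\qquad \di_\E=P\di P+\gamma\ .$$
Here $\omega$ is a skew-adjoint one-form on $M$ with coefficients in $\B$, and $\gamma$ is a zero-form on $M$ with coefficients in $\Omega_1$. Both are smooth, take values in the even endomorphisms of $\E$ that commute with Clifford multiplication, and are pulled back from $N$ on the end. The total connections form an affine space.

Let $F=\nabla^2-R^E$ be the twisting curvature, $R^E$ being the Clifford action of the Riemann curvature. For an oriented orthonormal frame, the relative supertrace is
$$\tr_{E/S}w=(-2i)^{-n/2}\tr_s\bigl(c(e_1)\cdots c(e_n)w\bigr)\ .$$
We set $\ch(\E/S)=\tr_{E/S}e^{-F}$ and
$$I=(2\pi i)^{-n/2}\int_M\hat A(M)\ch(\E/S)\in\Omega_{ab}\ .$$
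The end does not contribute, since the integrand contains no $dx_1$ there. Along a path of total connections $\dot F=[\nabla,\dot\nabla]$ and $[\nabla,F]=0$. So the derivative of $\ch(\E/S)$ is $-(d+\di)\tr_{E/S}(\dot\nabla e^{-F})$, and Stokes' theorem gives
\begin{equation}
\label{varI}
\dot I\equiv-(2\pi i)^{-n/2}\int_N\hat A(N)\tr_{E/S}(\dot\nabla e^{-F})\ .
\end{equation}

Let $D=c\circ\nabla^\E$. The bundles $E^N=E^+|_N$ and $\E^N=\E^+|_N$ are Clifford modules for $c_N(v)=c(dx_1)c(v)$. We write $D_0$ for the Dirac operator of $(E^N,\nabla^E)$ and $D_N$ for that of $(\E^N,\nabla^\E)$. On the end $D^+=c(dx_1)(\ra_1-D_N)$. The operators $D$ and $D_N$ are regular and selfadjoint with domain $H^1$, since each is a summand of a bounded perturbation of an ordinary Dirac operator tensored with $\A^p$.

Let $\varphi_1,\varphi_2,\dots$ be an orthonormal eigenbasis of $D_0$, ordered by the modulus of the eigenvalues. Let $\Phi_r$ be the projection onto the span of the first $r$ vectors.

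\subsection{Fredholm properties}
\begin{ddd}
Let $A$ be a bounded selfadjoint operator on $L^2(N,\E^N)$. It is {\rm trivializing} if $D_N+A$ is invertible. It is {\rm admissible} if, for each $k$, restriction and $\Omega$-linear extension give a bounded operator on the $C^k$-sections of $\E^N$ with coefficients in $\Omega$. It is {\rm elementary} if $A=P\Phi_rS\Phi_rP$ for some $r$ and some selfadjoint $S\in M_{rp}(\B)$.
\end{ddd}

Elementary operators and smooth selfadjoint bundle endomorphisms with coefficients in $\B$ are admissible. So are the adapted operators of \cite[Definition 3.3]{wa}; this is part of their definition.

Let $\chi$ be a smooth function of $x_1$ that is supported in $x_1\ge1$ and equals $1$ for $x_1\ge2$. For trivializing $A$ let $D(A)$ be the odd selfadjoint operator with
$$D(A)^+=D^+-\chi\, c(dx_1)A\ .$$
It is Fredholm from $H^1$ to $L^2$. Indeed, the corresponding translation invariant operator on $\bbbr\times N$ has square $-\ra_1^2+(D_N+A)^2$, and hence has an inverse $G$. If $\phi(x_1)$ is supported in $x_1\ge2$ and equals $1$ for $x_1\ge3$, then $\phi G\phi+(1-\phi^2)(D(A)+i)^{-1}$ is a parametrix by Rellich's lemma. We obtain $\ind D(A)^+\in K_0(\A)$.

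We give the space of bounded selfadjoint operators the norm of $B(H^1,L^2)$. The trivializing operators form an open set, on which the index is locally constant.

\begin{lem}
\label{approx}
Every component of the set of trivializing operators contains an elementary operator. Any two admissible operators in the same component are joined by a polygon of admissible trivializing operators.
\end{lem}

\begin{proof}
It suffices to see that the elementary operators are dense. The operators $P\Phi_rA\Phi_rP$ are uniformly bounded and converge strongly to $A$. Since $H^1\to L^2$ is compact, they converge in $B(H^1,L^2)$. Now approximate the matrix $\Phi_rA\Phi_r$ by a selfadjoint matrix over $\B$.
\end{proof}

\section{The heat semigroup on a closed manifold}
\label{heat}

The dimension of $N$ plays no role in this section. Let $\Lambda=\Omega\oplus\sigma\Omega$, where $\sigma$ is odd, $\sigma^2=1$, $\di\sigma=0$, and $\sigma$ supercommutes with $\Omega$. Endomorphisms of $E^N$ commute with $\Lambda$. By the degree in $\Lambda$ we mean the degree in $\Omega$. We abbreviate $C^k=C^k(N,E^N\ten\Lambda^p)$.

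An {\it operator} is a continuous right $\Lambda$-linear map on $C^\infty$; maps defined on the range of $P$ are extended by zero. An operator is {\it regularizing} if there is $c$ such that it is bounded from $C^c$ to $C^k$ for all $k$. The regularizing operators form an ideal.

\subsection{The trace}
An operator $X$ has matrix entries $X_{jl}\in M_p(\Lambda)$ with respect to $(\varphi_j)$. The $C^k$-norms of $\varphi_l$ grow polynomially in $l$, and the Fourier coefficients of a $C^k$-section decay at a polynomial rate that tends to infinity with $k$. Hence for every $\nu$
\begin{equation}
\label{entries}
|X_{jl}|\le C_\nu\, j^{-\nu}\,l^{\kappa(\nu)}\ ,
\end{equation}
and for a regularizing operator $\kappa$ can be taken independent of $\nu$.

For regularizing $K$ the sum $\Tr K=\sum_j\tr K_{jj}\in\Lambda$ therefore converges. It is bounded by a multiple of $\|K\|_{C^c\to C^k}$ once $k$ is large in terms of $c$. If $K$ has a smooth kernel, then $\Tr K$ is the integral of the pointwise trace over the diagonal. Write $\Tr K=a+\sigma b$ with $a,b\in\Omega$, and let $\Tr^\sigma K$ be the class of $b$ in $\Omega_{ab}$. (This is $\Tr_\sigma\sigma K$ in the notation of \cite{wa}.)

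\begin{lem}
\label{trace}
Let $K$ be regularizing. Then $\Tr^\sigma[X,K]=0$ for every operator $X$. If $K=PKP$, then $\Tr^\sigma[\di_\E,K]$ is exact.
\end{lem}

\begin{proof}
The map $a+\sigma b\mapsto b\in\Omega_{ab}$ vanishes on $[\Lambda,\Lambda]$. The sum $\sum_{j,l}|X_{jl}||K_{lj}|$ is finite: in \eqref{entries} choose first $\nu$ for $X$ and then $\nu$ for $K$. This proves the first claim. For the second we may take $\gamma=0$. The operator $[\di,K]$ has entries $\di K_{jl}$, and $(1-P)[\di,K](1-P)=0$. So $\Tr^\sigma P[\di,K]P=\Tr^\sigma[\di,K]=-\di\Tr^\sigma K$.
\end{proof}

\subsection{The semigroup}
\begin{lem}
\label{semigroup}
Let $H=PD_0^2P+R$, where $R=PRP$ is an operator that is bounded from $C^{k+1}$ to $C^k$ for all $k$. The heat equation for $H$ on the smooth sections in the range of $P$ is uniquely solvable. The solution operator $e^{-tH}$ is bounded on each $C^k$, locally uniformly in $t\ge0$. For $t>0$ it is bounded from $C^0$ to each $C^k$ and depends smoothly on $(t,R)$ in these norms. Its derivatives are given by Duhamel's formula.
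\end{lem}

\begin{proof}
By adding $(1-P)D_0^2(1-P)$ we reduce to $P=1$. For complex valued sections and $0<t\le1$ we have the standard estimates
$$\|e^{-tD_0^2}\|_{C^k\to C^k}\le C\ ,\qquad\|e^{-tD_0^2}\|_{C^k\to C^{k+1}}\le Ct^{-1/2}\ ,$$
which follow from the Gaussian parametrix \cite[Ch.~2]{bgv}. By the Hahn--Banach theorem they hold for sections with values in any Banach space. Iterating the integral form of the heat equation shows that a solution must be given by
$$e^{-tH}=\sum_{j\ge0}(-1)^j\int_{s_0+\dots+s_j=t}e^{-s_0D_0^2}Re^{-s_1D_0^2}\cdots Re^{-s_jD_0^2}\,ds\ .$$
The $j$-th term has norm at most $C^{j+1}t^{j/2}/\Gamma(1+j/2)$ on $C^k$, and at most $C^{j+1}t^{(j-1)/2}/\Gamma((j+1)/2)$ from $C^k$ to $C^{k+1}$. So the series converges in both norms, is a power series in $R$, and solves the equation. Uniqueness gives the semigroup law, so that $e^{-tH}=(e^{-tH/k})^k$ maps $C^0$ to $C^k$. Uniqueness also gives Duhamel's formula.
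\end{proof}

\subsection{The limit $t\to\infty$}
For admissible $A$ the lemma applies to
$$H=(\di_\E+\sigma(D_N+A))^2=(D_N+A)^2+[\di_\E,\sigma(D_N+A)]+\di_\E^2\ .$$

\begin{prop}
\label{decay}
If $A$ is admissible and trivializing, then $\|e^{-tH}\|_{C^0\to C^k}\le C_ke^{-\ve t}$ for $t\ge1$ and some $\ve>0$. The estimate is uniform along a segment of pairs $(\nabla,A)$ with these properties.
\end{prop}

\begin{proof}
We follow \cite[\S 6]{lo2}. It suffices to show that $e^{-H}$ has spectral radius less than $1$ on $C^0$. For then some power has norm less than $1/2$, and this persists for nearby parameters.

Put $K=e^{-(D_N+A)^2}$. This operator preserves the degree, and $e^{-H}-K$ raises it. So it is enough to invert $z-K$ on $C^0$ for $|z|\ge1$. By uniqueness of solutions, $K$ agrees on $\B$-valued sections with the operator on $L^2$ defined by functional calculus. On $L^2$ it is compact and has norm less than $1$.

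Since $K$ maps $C^0$ to every $C^k$, we can choose $\Phi=\Phi_r$ with $\|(1-\Phi)K\|\le1/2$ both on $C^0$ and on $L^2$. Then $G=(z-(1-\Phi)K)^{-1}$ exists on both spaces, and
$$(z-K)G=1-\Phi KG\ .$$
On either space this is invertible if and only if its corner $\Phi-\Phi KG\Phi$ is. The corner is one and the same matrix in $M_{rp}(\B)$ in both cases. It is invertible over $\A$, because $z-K$ is invertible on $L^2$. Hence it is invertible over $\B$.
\end{proof}

\section{The $\eta$-form}
\label{eta}

Fix a smooth function $\psi$ with $\psi(t)=0$ for $t\le1$ and $\psi(t)=1$ for $t\ge2$. For an admissible trivializing operator $A$ set
\begin{equation}
\label{defeta}
\spc_t=\di_\E+\sqrt t\,\sigma(D_N+\psi(t)A)\ ,\qquad
\eta(D_N,A)=\frac1{\sqrt\pi}\int_0^\infty\Tr^\sigma\bigl(\ra_t\spc_t\,e^{-\spc_t^2}\bigr)dt\ .
\end{equation}
This is the $\eta$-form of \cite[\S5]{wa}. The integrand is an even form.

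We prove convergence and the variation formula together. So let $(\nabla,A)$ depend affinely on $u\in[0,1]$, with $A$ admissible and trivializing throughout, and put
$$\alpha=\pi^{-1/2}\Tr^\sigma\bigl(\ra_t\spc_t\,e^{-\spc_t^2}\bigr)\ ,\qquad\beta=\pi^{-1/2}\Tr^\sigma\bigl(\ra_u\spc_t\,e^{-\spc_t^2}\bigr)\ .$$
Let $\delta_t$ multiply elements of degree $l$ by $t^{-l/2}$. Then
\begin{equation}
\label{rescale}
\spc_t=\sqrt t\,\delta_t\bigl(\di_\E+\sigma(D_N+\psi(t)A)\bigr)\delta_t^{-1}\ .
\end{equation}
By Proposition \ref{decay}, $\alpha$ and $\beta$ decay exponentially for $t\to\infty$, uniformly in $u$.

\subsection{The limit $t\to0$}
\begin{prop}
\label{local}
For $t\to0$, uniformly in $u$, we have $\alpha=O(t^{-1/2})$ and
$$\beta=(2\pi i)^{-n/2}\int_N\hat A(N)\tr_{E/S}(\dot\nabla e^{-F})+O(t^{1/2})\ .$$
\end{prop}

\begin{proof}
For $t\le1$ the operator $A$ does not occur. Put $\spc=\di_\E+\sigma D_N$. Adjoin to $\Omega$ a supercentral variable $\xi$ of degree one with $\xi^2=0$. We treat two cases at once:
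$$\text{(a)}\ \ H=\spc^2+\xi\,\ra_u\spc,\ \ F'=F+\xi\dot\nabla\ ;\qquad\text{(b)}\ \ H=\spc^2+\tfrac12\xi\sigma D_N,\ \ F'=F\ .$$
By \eqref{rescale}, $t\,\delta_tH\delta_t^{-1}$ is $\spc_t^2+\xi\,\ra_u\spc_t$ in case (a) and $\spc_t^2+\xi\,t\ra_t\spc_t$ in case (b). Duhamel's formula and $\xi\sigma=-\sigma\xi$ show that the coefficient of $\xi$ on the left hand side of
\begin{equation}
\label{limit}
\pi^{-1/2}\delta_t\Tr^\sigma e^{-tH}=(2\pi i)^{-n/2}\int_N\hat A(N)\tr_{E/S}e^{-F'}+O(t^{1/2})
\end{equation}
is $\beta$ in case (a) and $t\alpha$ in case (b). Since $\dim N$ is odd, $\xi$ anticommutes with $\int_N$. Thus both assertions follow from \eqref{limit}, which we now prove.

{\it The filtration.} Put $\bar c(v)=\sigma c_N(v)$. Let $\W$ be the bundle of endomorphisms of $\E^N$ that commute with $c_N$, with coefficients in $\Omega[\xi]$. The $\bar c(v)$ supercommute with $\W$, and together they generate the graded tensor product $\Rr$ of the Clifford bundle with $\W$. We filter $\Rr$ by giving $\bar c(e_{j_1})\cdots\bar c(e_{j_k})w$ the order $k+\deg w$. The associated graded algebra consists of the $\W$-valued forms on $N$. We also write $\bar c$ for the map that replaces $e_{j_1}\wedge\dots\wedge e_{j_k}$ by $\bar c(e_{j_1})\cdots\bar c(e_{j_k})$ in such a form.

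The Lichnerowicz formula gives
$$H=\Delta'+\bar c(F')+r_N/4\ ,$$
where $r_N$ is the scalar curvature and $\Delta'$ is the Laplacian of a connection $\nabla'$. In case (a), $\nabla'=\nabla^\E$. In case (b), completing the square gives $\nabla'_v=\nabla^\E_v-\frac14\xi\bar c(v)$.

The connection induced by $\nabla'$ on $\Rr$ preserves the filtration, because the commutator with $\xi\bar c(v)$ removes one Clifford factor and adds one $\xi$. Since $\bar c$ is parallel and $\xi^2=0$, the curvature $\Theta$ of $\nabla'$ is that of $\nabla^\E$. So $\Theta(e_k,e_j)$ has order $2$, with leading part $\frac12R_{jk}$, where the $R_{jk}$ are the Riemann curvature two-forms.

{\it The heat coefficients.} Take normal coordinates $z$ at $y\in N$ and trivialize by radial parallel transport for $\nabla'$. This identifies the fibers of $\Rr$ with $\Rr_y$, together with their filtrations. In this gauge
$$\nabla'_j=\ra_j+\int_0^1s\,\Theta_{sz}(z,\ra_j)\,ds\ .$$
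Pass to Taylor series, and give $z_j$ the order $-1$ and $\ra_j$ the order $1$. Put $\varrho=(\det g)^{1/4}$. Then $\varrho H\varrho^{-1}$ has order $2$, with leading part
$$H_0=-\sum_j\Bigl(\ra_j+\tfrac14\sum_kR_{jk}(y)z_k\Bigr)^2+F'(y)\ .$$
The formal heat kernel of $H$ is $(4\pi t)^{-(n-1)/2}e^{-|z|^2/4t}\varrho^{-1}\sum_jt^j\Psi_j(z)$, where
$$\Psi_0=1\ ,\qquad(z\cdot\ra_z+j)\Psi_j=-\varrho H\varrho^{-1}\Psi_{j-1}\ .$$
By induction $\Psi_j$ has order at most $2j$, and the parts $[\Psi_j]$ of order $2j$ satisfy the same recursion for $H_0$. The $R_{jk}$ are central in the graded algebra, so the two summands of $H_0$ commute. Mehler's formula \cite[\S4.2]{bgv} for the first summand yields
\begin{equation}
\label{mehler}
\sum_jt^j[\Psi_j](0)={\det}^{1/2}\Bigl(\frac{tR/2}{\sinh(tR/2)}\Bigr)e^{-tF'}\ .
\end{equation}

{\it The trace.} Truncate the formal kernel and cut it off near the diagonal. This gives operators $K_t$ tending strongly to the identity. With enough terms, the kernel of $(\ra_t+H)K_t$ is $O(t^L)$ in $C^k$, for any given $L$ and $k$. By Lemma \ref{semigroup},
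$$K_t-e^{-tH}=\int_0^te^{-(t-s)H}(\ra_s+H)K_s\,ds$$
is then $O(t^L)$ from $C^0$ to $C^k$. Hence we may compute \eqref{limit} with $K_t$.

Only monomials with an odd number of Clifford factors contain $\sigma$. If such a monomial omits $e_j$, it anticommutes with $c_N(e_j)$ and has trace zero. So only the full product of $n-1$ factors contributes. For an oriented frame with $e_1=dx_1$ we have $c_N(e_2)\cdots c_N(e_n)=c(e_1)\cdots c(e_n)$. Conjugation by $c(e_1)$ changes the sign of this element and interchanges $E^\pm$. Therefore
$$\tr_{E^N}\bigl(c_N(e_2)\cdots c_N(e_n)w\bigr)=\tfrac12(-2i)^{n/2}\tr_{E/S}w\ .$$
A term of $\Psi_j(0)$ with the full product and $\deg w=l$ enters \eqref{limit} with the factor $t^{j-(n-1+l)/2}$. The exponent is zero for terms of order $2j$ and at least $1/2$ for the others. Now \eqref{limit} follows from \eqref{mehler} and the identity $\pi^{-1/2}(4\pi)^{-(n-1)/2}\cdot\frac12(-2i)^{n/2}=(2\pi i)^{-n/2}$.
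\end{proof}

\subsection{The variation formula}
\begin{prop}
\label{variation}
The integral \eqref{defeta} converges in $\Omega_{ab}$. The class of $I-\eta(D_N,A)$ in $\ov\Omega$ is independent of $u$.
\end{prop}

\begin{proof}
Convergence follows from the estimates for $\alpha$. Write $\spc=\spc_t$ and $K_s=e^{-s\spc^2}$. By Duhamel's formula
$$\sqrt\pi\,\ra_u\alpha=\Tr^\sigma(\ra_u\ra_t\spc\,K_1)-\int_0^1\Tr^\sigma\bigl(\ra_t\spc\,K_s\,[\spc,\ra_u\spc]\,K_{1-s}\bigr)ds\ ,$$
and $\sqrt\pi\,\ra_t\beta$ is the same expression with $t$ and $u$ interchanged. By Lemma \ref{trace} the two integrals agree modulo exact forms, since $\Tr^\sigma[\spc,\ra_t\spc\,K_s\,\ra_u\spc\,K_{1-s}]\equiv0$. So $\ra_u\alpha\equiv\ra_t\beta$. Integrating over $t$ and $u$ we find $\ra_u\eta\equiv-\lim_{t\to0}\beta$. By Proposition \ref{local} this is the right hand side of \eqref{varI}.
\end{proof}

By Lemma \ref{approx}, the class of $\eta(D_N,A)$ in $\ov\Omega$ depends only on the component of $A$. We use this to define it for all trivializing operators. This agrees with the definition by adapted approximations in \cite[\S9.3]{wa}.

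\section{The index theorem}
\label{index}

\subsection{The defect}
A {\it datum} is a triple $x=(P,\nabla,A)$ with $A$ trivializing. We write $\ind x=\ind D(A)^+$ and define the {\it defect}
$$\Delta(x)=\ch(\ind x)-I+\eta(D_N,A)\in\ov\Omega\ .$$
It is even, and it is additive under direct sums. It is unchanged when the datum is transported by an isomorphism of bundles, that is, by a smooth partial isometry over $\B$ that is independent of $x_1$ on the end. By Proposition \ref{variation} and homotopy invariance of the index, it is also unchanged under the following moves:
\begin{itemize}
\item deforming $A$ through trivializing operators;
\item changing $\nabla$ in any way, while adding to $A$ the bundle endomorphism that keeps $D_N+A$ fixed.
\end{itemize}

Suppose that two coefficient systems map to $(\A,\Omega)$ with supercommuting images. Let $x=(P,\nabla,A)$ be a datum over the first, and let $q$ be a projection matrix over the degree zero part of the second. Then $x\ten q=(P\ten q,\,q\nabla q,\,A\ten q)$ is a datum over $(\A,\Omega)$.

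\begin{lem}
\label{product}
We have $\Delta(x\ten q)=\Delta(x)\ch(q)$.
\end{lem}

\begin{proof}
We may assume that $A$ is elementary. The superconnection of $x\ten q$ is $q\spc_tq$. Its square is the sum of the commuting terms $\spc_t^2\ten q$ and $P\ten q(\di q)^2$. So the integrand of $\eta$ is multiplied by $\ch(q)$. The same computation applies to $\ch(\E/S)$, and it shows that $\ch(q'\ten q)=\ch(q')\ch(q)$ for projections $q'$ over the first system. Finally, $\ind(x\ten q)$ is the image of $\ind x$ under the homomorphism $a\mapsto aq$, by functoriality of the index.
\end{proof}

\subsection{The scalar case}
\label{scalar}
Let $\A=\Omega=\bbbc$, and let $f_j$ be an orthonormal eigenbasis of $D_N$ with eigenvalues $\lambda_j$. Consider $D^+$ on the compact manifold $M\setminus\{x_1>0\}$ with the boundary conditions $\langle f_j,f|_N\rangle=0$ for $\lambda_j\ge0$. The classical theorem states that its index is $I-\bar\eta$, where
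$$\bar\eta=\frac12\dim\Ker D_N+\frac1{2\sqrt\pi}\int_0^\infty t^{-1/2}\Tr\bigl(D_Ne^{-tD_N^2}\bigr)dt\ .$$
This is \cite[Theorem 3.10]{aps}, with the local term as in \cite[Ch.~4]{bgv} and the integral formula for the $\eta$-invariant as in \cite{bf}.

\begin{lem}
\label{classical}
Over $\bbbc$, the defect vanishes if $A$ has finite rank and commutes with $D_N$.
\end{lem}

\begin{proof}
Choose the basis such that $(D_N+A)f_j=\mu_jf_j$, and put
$$\kappa=\#\{j\mid\lambda_j<0<\mu_j\}-\#\{j\mid\mu_j<0\le\lambda_j\}\ .$$
Separate variables on the end. The $L^2$-kernels of $D(A)^\pm$ are then seen to be the kernel and cokernel of the boundary value problem $\langle f_j,f|_N\rangle=0$ for $\mu_j>0$. Each additional condition lowers the index by one, so $\ind x=I-\bar\eta-\kappa$.

The vector $f_j$ contributes $\pi^{-1/2}\int_0^\infty\dot h\,e^{-h^2}dt=\frac12\operatorname{sign}\mu_j$ to \eqref{defeta}, where $h(t)=\sqrt t\,(\lambda_j+\psi(t)(\mu_j-\lambda_j))$. It contributes $\frac12$ to $\bar\eta$ if $\lambda_j\ge0$, and $-\frac12$ otherwise. The two integrands differ in only finitely many modes, so $\eta(D_N,A)=\bar\eta+\kappa$.
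\end{proof}

\subsection{Change of the trivializing operator}
We return to a general coefficient system. If $N$ is empty or $E^N=0$, there is only one trivializing operator, and the constructions below are not needed.

For an invertible selfadjoint $S\in M_k(\A)$ let $y(S)$ be the following datum. The bundle is $P=1_k$, with the connection $\nabla^E+\di$. The operator $D_N+A$ equals $S$ on $\varphi_1\ten\A^k$. On the orthogonal complement it equals $D_0$ plus the projection onto the kernel of $D_0$.

Over $\bbbc$ the data $y(\pm1)$ have zero defect by Lemma \ref{classical}, and the proof of that lemma gives $\ind y(-1)=\ind y(1)+1$. A general $S$ is homotopic, through invertible selfadjoint matrices, to $2q-1$ for a projection $q\in M_k(\B)$. Up to isomorphism and a change of $\gamma$, the datum $y(2q-1)$ is the sum of $y(1)\ten q$ and $y(-1)\ten(1-q)$. So Lemma \ref{product} gives
\begin{equation}
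\label{yzero}
\Delta(y(S))=0\ .
\end{equation}

\begin{lem}
\label{schur}
Let $x_0=(P,\nabla,A_0)$ and $x_1=(P,\nabla,A_1)$ be data. There are invertible selfadjoint matrices $S_0,S_1\in M_k(\A)$ such that $x_0\oplus y(S_0)$ and $x_1\oplus y(S_1)$ are joined by a norm continuous path of trivializing operators.
\end{lem}

\begin{proof}
By Lemma \ref{approx} we may assume that $A_0$ and $A_1$ are elementary. Split the matrix of $A_1-A_0$ into its positive and negative parts and take square roots. This gives $A_1-A_0=\iota J\iota^*$, with $\iota:\A^k\to L^2(N,\E^N)$ adjointable and $J$ a diagonal matrix with entries $\pm1$. Put
$$B_j=D_N+A_j\ ,\qquad S_1=-J\ ,\qquad S_0=-J-\iota^*B_0^{-1}\iota\ .$$
On $L^2(N,\E^N)\oplus\A^k$ consider, for $0\le s\le1$,
$$T_s=\begin{pmatrix}B_0+(1-s^2)\iota J\iota^*&s\iota\\ s\iota^*&-J\end{pmatrix},\qquad
T'_s=\begin{pmatrix}B_0&s\iota\\ s\iota^*&S_0+s^2\iota^*B_0^{-1}\iota\end{pmatrix}.$$
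The Schur complement of $-J$ in $T_s$ is $B_1$, so every $T_s$ is invertible. The Schur complement of $B_0$ in $T'_s$ is $S_0$. Since $T_1'=T_1$, the matrix $S_0$ is invertible, and hence so is every $T'_s$. The two paths join $T_0=B_1\oplus S_1$ to $T'_0=B_0\oplus S_0$. Now identify $\A^k$ with $\varphi_1\ten\A^k$.
\end{proof}

Call a bundle {\it tame} if it has a trivializing operator. This does not depend on the connection.

\begin{cor}
\label{kclass}
The defect of a datum $(P,\nabla,A)$ depends only on the class $[P]\in K_0(C(M_c,\A))$. It defines a homomorphism on the subgroup generated by the tame bundles. Over $\bbbc$ it is zero.
\end{cor}

\begin{proof}
By Lemma \ref{schur} and \eqref{yzero} the defect is independent of $A$, and hence also of $\nabla$. The smooth $\B$-valued functions on $M$ that are independent of $x_1$ on the end form a dense $*$-subalgebra of $C(M_c,\A)$. It is closed under holomorphic functional calculus, as are its matrix algebras. So two bundles with the same class become isomorphic after a trivial bundle is added, and trivial bundles have zero defect by \eqref{yzero}. The second claim follows by additivity. For the third, apply Lemma \ref{classical} to the projection onto $\Ker D_N$.
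\end{proof}

\subsection{Loops of vector bundles}
The first claim of the next lemma is a case of the existence of spectral sections \cite{mp1}. It also follows directly from Lemma \ref{schur}.

\begin{lem}
\label{loop}
Every bundle over $\bbbc_{S^1}$ becomes tame after a trivial bundle is added. Every datum over $\bbbc_{S^1}$ has zero defect.
\end{lem}

\begin{proof}
The bundle is a loop $v_\theta$ of ordinary vector bundles. Up to isomorphism we may take it to be constant on an arc, and we use the connections $v_\theta\nabla^Ev_\theta$. Cut the circle open along this arc and identify all $v_\theta$ by parallel transport in $\theta$. The boundary operators then differ by bundle endomorphisms, so there is a continuous path of trivializing operators along the cut circle. Its ends give two data $x_0,x_1$ with the same bundle, the same connection and the same index.

Apply Lemma \ref{schur} to them. It follows that $\ind y(S_0)=\ind y(S_1)$. So the complex matrices $S_0$ and $S_1$ have the same number of negative eigenvalues, and they are homotopic through invertible selfadjoint matrices. Hence $x_0\oplus y(S_0)$ and $x_1\oplus y(S_0)$ can be joined along the arc. This gives a trivializing operator for $v\oplus1_k$.

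The defect of a datum over $\bbbc_{S^1}$ is an even form on the circle, that is, a function. Apply Lemma \ref{product} to evaluation at $\theta$, with $q=1$. It shows that the value at $\theta$ is the defect of a datum over $\bbbc$, which is zero.
\end{proof}

\subsection{The theorem}
\begin{theorem}
\label{even}
Let $n$ be even. For every coefficient system and every datum $(P,\nabla,A)$ we have in $\ov\Omega$
$$\ch(\ind D(A)^+)=(2\pi i)^{-n/2}\int_M\hat A(M)\ch(\E/S)-\eta(D_N,A)\ .$$
In the setting of \S\ref{prosys} the formula holds in $H_*^{\mathcal I_\infty}(\A_\infty)$.
\end{theorem}

\begin{proof}
Since $M_c$ is a finite complex, the exterior product
$$\bigl(K^0(M_c)\ten K_0(\A)\bigr)\oplus\bigl(K^1(M_c)\ten K_1(\A)\bigr)\to K_0(C(M_c,\A))$$
is rationally an isomorphism. This is the K\"unneth formula \cite{scho}; it follows for every $\A$ by induction over the cells. So for some $m>0$
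$$m[P]=\sum_ja_j\times b_j+\sum_ja'_j\times b'_j\ ,$$
with $a_j,b_j$ even and $a_j',b_j'$ odd.

Let $\tau_1,\tau_2$ generate $K^1$ of the two factors of $T^2$. Let $L$ be a smooth projection of rank one on $T^2$ with $[L]-[1]=\tau_1\times\tau_2$. Then $\int_{T^2}\ch(L)\ne0$, and in $K_0(C(M_c,\A_{T^2}))$
$$m\bigl([P\ten L]-[P\ten1]\bigr)=\sum_ja_j\times(b_j\times\tau_1\times\tau_2)\pm\sum_j(a'_j\times\tau_1)\times(b'_j\times\tau_2)\ .$$
In every summand the first factor comes from $K^0(M_c\times S^1)$, where $S^1$ is the first factor of $T^2$, and the second factor lies in $K_0(\A_{T^2})$. By Lemma \ref{loop} the right hand side is therefore an integer combination of classes $[v\ten q]$. Here $v$ is a tame bundle over $\bbbc_{S^1}$ and $q$ is a projection matrix over $C^2(T^2,\B)$.

Lemmas \ref{product} and \ref{loop} give $\Delta(v\ten q)=\Delta(v)\ch(q)=0$. Apply Corollary \ref{kclass} over $(\A_{T^2},\Omega_{T^2})$, and use Lemma \ref{product} for $P\ten L$ and $P\ten 1$. We get
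$$m\,\Delta(P)\bigl(\ch(L)-1\bigr)=0\ .$$
Integration over $T^2$ shows that $\Delta(P)=0$.
\end{proof}

\section{The odd index theorem}
\label{oddsec}

Now let $n$ be odd and $E$ ungraded, with
$$\tr_{E/S}w=2^{-(n-1)/2}\tr\bigl(i^{(n+1)/2}c(e_1)\cdots c(e_n)w\bigr)\ .$$
The bundle $\E^N=\E|_N$ is graded by $\Gamma_N=ic(dx_1)$, and $D=c(dx_1)(\ra_1-D_N)$ on the end. Let $A$ be an odd admissible trivializing operator. The selfadjoint operator $D(A)=D-\chi c(dx_1)A$ is Fredholm, by the parametrix of \S\ref{dirac}, and has an index in $K_1(\A)$. With $\sqrt i=e^{\pi i/4}$ we set
\begin{equation}
\label{etaodd}
\spc_t=\di_\E+\sqrt t\,(D_N+\psi(t)A)\ ,\qquad
\eta(D_N,A)=\frac1{\sqrt{2\pi i}}\int_0^\infty\Tr_s\bigl(\ra_t\spc_t\,e^{-\spc_t^2}\bigr)dt\ .
\end{equation}
In this formula odd endomorphisms anticommute with odd forms. To apply \S\ref{heat}, multiply every odd endomorphism by $\sigma$. Then $\spc_t$ becomes $\spcb_t=\di_\E+\sqrt t\,\sigma(D_N+\psi(t)A)$, and $\Tr_s$ becomes the $\sigma$-free part of $\Tr(\Gamma_N\,\cdot\,)$.

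Let $\Li$ be the Poincar\'e line bundle on the torus with coordinates $(s,\theta)$, with the connection $d+2\pi i\theta\,ds$. Its Chern character is $1+2\pi i\,ds\,d\theta$. We regard $\Li$ as a bundle on the $s$-circle, with $\theta$ as a parameter. Its Dirac operator is $D_\Li=-i\ra_s+2\pi\theta$. As in \cite[\S11]{wa}, the odd Chern character is defined by
$$\ch(a)=\frac1{\sqrt{2\pi i}}\int_\theta\ch(a\times\ind D_\Li)\ ,\qquad a\in K_1(\A)\ .$$
Put $\Gamma_1=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\Gamma_2=\left(\begin{smallmatrix}0&i\\-i&0\end{smallmatrix}\right)$. The product $\ind D(A)\times\ind D_\Li$ is the index of $\Gamma_1D(A)+\Gamma_2D_\Li$ for the grading $-i\Gamma_1\Gamma_2$ \cite[\S\S3.3, 4.3]{waprod}. On the $k$-th Fourier mode the positive part of this operator is $D(A)+2\pi i(k+\theta)$, so this is just the usual suspension of a selfadjoint Fredholm operator.

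\begin{theorem}
\label{odd}
Let $n$ be odd. The integral \eqref{etaodd} converges in $\Omega_{ab}$, and in $\ov\Omega$
$$\ch(\ind D(A))=(2\pi i)^{-n/2}\int_M\hat A(M)\ch(\E/S)-\eta(D_N,A)\ .$$
In the setting of \S\ref{prosys} the formula holds in $H_*^{\mathcal I_\infty}(\A_\infty)$.
\end{theorem}

\begin{proof}
On $M'=M\times S^1$ consider the Clifford module $E\ten\bbbc^2$, with $c'(v)=\Gamma_1c(v)$, $c'(ds)=-i\Gamma_2$ and the grading $-i\Gamma_1\Gamma_2$. Twist it by $P\boxtimes\Li$, which is a bundle over $(\A_{S^1},\Omega_{S^1})$, and use the product connection. Identify the positive part with $\E\boxtimes\Li$ by $e\mapsto(e,e)/\sqrt2$. Then the boundary operator is $D_N+\Gamma_ND_\Li$.

The operator $A'=A\ten1$ is admissible. It is trivializing because
$$(D_N+A+\Gamma_ND_\Li)^2=(D_N+A)^2+D_\Li^2\ .$$
Moreover $D'(A')=\Gamma_1D(A)+\Gamma_2D_\Li$. We apply Theorem \ref{even} to this datum and integrate over $\theta$. It suffices to see that each of the three terms becomes $\sqrt{2\pi i}$ times the corresponding term of the assertion.

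For the index this is the definition. For the local term it follows from $\ch(\E'/S)=\ch(\E/S)(1+2\pi i\,ds\,d\theta)$.

For the $\eta$-form, the superconnection is $\spcb_t+\spcc_t$ with $\spcc_t=d_\theta+\sqrt t\,\sigma\Gamma_ND_\Li$, and the two summands anticommute. So we have to take $\pi^{-1/2}\Tr^\sigma$ of
$$e^{-\spcc_t^2}\,\ra_t\spcb_t\,e^{-\spcb_t^2}+\ra_t\spcc_t\,e^{-\spcc_t^2}e^{-\spcb_t^2}\ .$$
On the $k$-th Fourier mode $D_\Li$ equals $\lambda=2\pi(k+\theta)$, and
$$e^{-\spcc_t^2}=e^{-t\lambda^2}\bigl(1+\sqrt t\,\sigma\,d\lambda\,\Gamma_N\bigr)\ .$$
Summing over $k$ and integrating over $\theta$ amounts to integrating over $\lambda\in\bbbr$. The second term above is odd in $\lambda$ and gives zero. Since $\sqrt t\int e^{-t\lambda^2}d\lambda=\sqrt\pi$, the first term gives exactly $\Tr_s(\ra_t\spc_t\,e^{-\spc_t^2})$. This proves the convergence of \eqref{etaodd} and the formula.
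\end{proof}

We end with two checks of the normalization. For $M=S^1$ and $\E=\Li$ the theorem gives $\int_\theta\ch(\ind D_\Li)=\sqrt{2\pi i}$. This is the condition by which the sign of the odd Chern character is fixed in \cite{wa}.

Next let $M=\bbbr$, $D=-i\ra_s$ and $\A=C(S^1)$. Let $A=\left(\begin{smallmatrix}0&\bar z\\ z&0\end{smallmatrix}\right)$ with $z=e^{2\pi i\theta}$, the first coordinate belonging to the right end. This corresponds to the boundary condition $f(0)=-zf(1)$ on an interval, and the spectral flow is $-1$. As $D_\Li$ has spectral flow $1$, the left hand side of the theorem integrates to $-\sqrt{2\pi i}$. The local term vanishes, and
$$\int_0^\infty\Tr_s\bigl(\ra_t\spc_t\,e^{-\spc_t^2}\bigr)dt=-\tfrac12\Tr_s(A[\di,A])=2\pi i\,d\theta\ .$$
So with this Chern character the constant in \eqref{etaodd} can only be $(2\pi i)^{-1/2}$.

\end{document}
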